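\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\def\CC{\mathbb C}
\def\FF{\mathbb F}
\def\PP{\mathbb P}
\def\cA{{\mathcal A}}
\def\cS{{\mathcal S}}
\def\cY{{\mathcal Y}}
\def\e{\varepsilon}
\def\rk{\operatorname{rk}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[The singular locus of symplectic orbit closures]{The singular locus of
symplectic orbit closures in the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible components of the singular locus of every
$Sp_{2n}$-orbit closure in the variety of complete flags of $\CC^{2n}$. This
contains the corresponding theorem for Schubert varieties of type $A$. The generic
singularities are cones over Segre varieties, even-dimensional quadrics and
Grassmannians of lines.
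\end{abstract}
\maketitle

\section{Statement of the result}

We work over $\CC$ and fix a symplectic form $\omega$ on $\CC^{2n}$. The group
$Sp_{2n}$ has finitely many orbits in the variety $\FF_{2n}$ of complete flags. They
are indexed by the \emph{matchings} of $[1,2n]$, that is, the involutions $w$ without
fixed point. The sets $\{i,w(i)\}$ are the \emph{arcs} of $w$. The orbit closures are
the varieties
$$Y_w=\{W_\bullet\in\FF_{2n},\ \rk(\omega|_{W_s\times W_t})\le r_w(s,t),\
1\le s,t\le 2n\},$$
where $r_w(s,t)=\#\{i\le s,\ w(i)\le t\}$ (see \cite{rs,wy}). We write $u\preceq w$
when $Y_u\subset Y_w$, which means that $r_u\le r_w$. The codimension $c(w)$ of $Y_w$
is the number of pairs of crossing arcs, plus twice the number of pairs of nested arcs.

Every Schubert variety of $\FF_n$ appears in this family. Suppose that $w$ matches
$[1,n]$ with $[n+1,2n]$, and put $\sigma(i)=2n+1-w(i)$ for $i\le n$. Then $W_n$ is
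Lagrangian on $Y_w$, and the other conditions read
$\dim(W_s\cap W_{2n-t}^\perp)\ge r_\sigma(s,t)$. Thus $Y_w$ is a locally trivial
fibration over the variety of isotropic flags, with fibre the Schubert variety
$X_\sigma$. In this case the singular locus was found by Manivel, and independently by
Billey and Warrington, by Cortez, and by Kassel, Lascoux and Reutenauer.

\medskip\noindent{\bf Theorem \cite{m1,bw,co,klr}.} {\em The components of the
singular locus of $X_\sigma$ correspond to the minimal configurations of types $4231$
and $3412$ in the diagram of $\sigma$.}

\medskip
The generic singularities of $X_\sigma$ are Segre cones and quadric cones
\cite{m2,co}; see \cite{do} for recent work on the non-Gorenstein locus. Less is known
for a general matching. McGovern characterized the smooth $Y_w$ by seventeen patterns
\cite{mc}. Hultman gave a criterion for rational smoothness at a given point \cite{hu}.
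Marberg and Pawlowski found Pfaffian equations \cite{mp}. To our knowledge, neither
the components of the singular locus nor the generic singularities have been described.
We describe both, for all $w$.

Fix a matching $u$ and write $\bar\imath=u(i)$. An unordered pair $ij$ of distinct
indices is \emph{free} if $i<\bar\jmath$ and $j<\bar\imath$. There are $c(u)$ free
pairs. A set $X$ of indices is \emph{monotone} if $\bar\imath<\bar\jmath$ whenever
$i<j$ belong to $X$ and $j\ne\bar\imath$. If such a set contains both ends of an arc,
they are consecutive in $X$. We denote by $X^\flat$ the set obtained by removing the
right end of each such arc.

A \emph{configuration} of $u$ is a graph $\Gamma$ whose edges are free pairs, in which
the neighbours of each vertex form a monotone set, and which has one of the following
six forms.
\begin{enumerate}
\item $P\times Q$, with $|P|,|Q|\ge2$.
\item $(P\times\{x,y\})\cup(Q\times\{\bar x,\bar y\})$, with $P,Q$ nonempty and
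disjoint, $x<y$ and $y\ne\bar x$.
\item $(\{p\}\times X)\cup(\{q\}\times\bar X)$, with $p<q$ and $|X|\ge3$.
\item The complete graph $\binom J2$, with $|J|\ge4$.
\item $\binom J2\cup(P\times\bar J)$, with $|J|=3$ and $P$ nonempty.
\item $\binom J2\cup(P\times\bar J)$, with $|J|=4$ and $|P|=1$.
\end{enumerate}
In the last three types we write $J=\{j_1<\dots<j_m\}$. The conditions then say that
the indices come in the order $P,J,\bar J,\bar P$, and that $u$ is increasing on $P$
and on $J$.

We use two moves. Let $P=\{p_1<\dots<p_k\}$ and $Q=\{q_1<\dots<q_l\}$. The move
${\rm I}(P,Q)$ replaces the arcs of $u$ that meet $P\cup Q$ by
$$p_1q_1,\qquad \bar p_ip_{i+1}\ (i<k),\qquad \bar q_iq_{i+1}\ (i<l),\qquad
\bar p_k\bar q_l.$$
The move ${\rm II}(P,Q,x,y)$ replaces the arcs that meet $P\cup Q\cup\{x,y\}$ by
$$p_1x,\quad q_1\bar x,\qquad \bar p_ip_{i+1}\ (i<k),\qquad
\bar q_iq_{i+1}\ (i<l),\qquad \bar p_k\bar y,\quad \bar q_ly.$$
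The following table attaches to a configuration $\Gamma$ a move, whose result we call
$u_\Gamma$, and a projective variety $Z_\Gamma$ of dimension $\delta(\Gamma)-1$.

{\small
$$\begin{array}{c|l|l|l}
\text{type}&\text{move}&Z_\Gamma&\delta(\Gamma)\\ \hline
1&{\rm I}(P^\flat,Q^\flat)&\PP^{|P|-1}\times\PP^{|Q|-1}&|P|+|Q|-1\\
2&{\rm II}(P^\flat,Q^\flat,x,y)&\PP^1\times\PP^{|P|+|Q|-1}&|P|+|Q|+1\\
3&{\rm II}(\{p\},\{q\},\min X,\max X)&\text{smooth quadric}&2|X|-1\\
4&{\rm I}(\{j_1,j_3,\dots\},\{j_2,j_4,\dots\})&G(2,m)&2m-3\\
5&{\rm II}(P,\{j_2\},\bar\jmath_1,\bar\jmath_3)&\PP^2\times\PP^{|P|}&|P|+3\\
6&{\rm II}(P,\{j_2,j_3\},\bar\jmath_1,\bar\jmath_4)&G(2,5)&7
\end{array}$$}

We shall see that $c(u)-c(u_\Gamma)\ge\delta(\Gamma)$. The configuration is
\emph{minimal} if equality holds. This is the analogue of the length condition in the
interval patterns of Woo and Yong \cite{woy}. Let $C(w)$ be the set of matchings
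obtained from $w$ by undoing the move of a minimal configuration. In other words,
$u\in C(w)$ if $w=u_\Gamma$ for a minimal configuration $\Gamma$ of $u$.

\begin{theo}
For every matching $w$, the irreducible components of the singular locus of $Y_w$ are
the varieties $Y_u$ with $u\in C(w)$. Along the open orbit of such a component, $Y_w$ is
locally, in the analytic topology, the product of a smooth variety with the affine cone
over $Z_\Gamma$ in its Segre, quadric or Pl\"ucker embedding.
\end{theo}

When $w$ comes from a permutation $\sigma$, every edge of $\Gamma$ joins $[1,n]$ to
$[n+1,2n]$. Only types 1, 2 and 3 remain, and no monotone set contains an arc. Type 1
is then the configuration $4231$ of \cite{m1}, and types 2 and 3 are its two
configurations $3412$. Our proof uses the theorem on Schubert varieties only for
$\FF_4$.

In general, the same two moves suffice but new singularities appear. For $w=21563487$,
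a configuration of type 4 in $u=56781234$ gives the cone over $G(2,4)$. For
$w=53281764$, one of type 5 in $u=85672341$ gives the cone over $\PP^2\times\PP^1$.
Every variety of the table occurs, in particular every Grassmannian $G(2,m)$ with
$m\ge4$.

\smallskip
In Section 2 we compute the tangent spaces of $Y_w$ (Proposition 2) and the fixed loci
of subtori of small codimension. In Section 3 we show that minimal configurations give
components of the singular locus (Proposition 4). In Section 4 we show that there are no
others (Proposition 7), which completes the proof of Theorem 1. In Section 5 we deduce
that the smooth and rationally smooth loci coincide, and that $C(w)$ can be listed in
polynomial time. The use of torus-stable curves follows Carrell and Kuttler \cite{ck},
and the interpretation of fixed loci as patterns is due to Billey and Braden \cite{bb}.
Our argument needs the torus weights on a slice to be distinct, and we do not treat
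other symmetric pairs.

\section{Preliminaries}

Let $\cA$ be the variety of invertible alternating matrices $\Omega=(\omega_{ij})$ of
size $2n$. A basis of $\CC^{2n}$ determines a flag and a Gram matrix, and both maps
$\FF_{2n}\leftarrow GL_{2n}\to\cA$ are smooth. We may therefore replace $Y_w$ by the
variety $\cY_w\subset\cA$ of matrices whose north-west $s\times t$ corners have rank at
most $r_w(s,t)$. It is an orbit closure for the group $B$ of lower triangular matrices,
acting by congruence. This group rescales an index, meaning its row and its column, or
adds a multiple of an index to a later index.

Say that $i$ and $j$ are \emph{joined} in $\Omega$ if $\omega_{ij}\neq0$. If each of them
is the smallest index joined to the other, then $B$ can clear the rest of their rows and
columns. So $ij$ is an arc of the matching that indexes the orbit of $\Omega$. The other
arcs are those of the Schur complement, which is obtained by deleting $i,j$ and adding
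$\pm\omega_{ij}^{-1}$ times the exterior product of the rows $i$ and $j$. We call this
\emph{eliminating} $ij$.

Fix $u\preceq w$. Let $\e_i$ be the sign of $\bar\imath-i$, and let $\Omega_u$ have entry
$\e_i$ in position $(i,\bar\imath)$ and zeros elsewhere. Let $\cS$ be the affine space of
alternating matrices that agree with $\Omega_u$ outside the free pairs, with origin
$\Omega_u$. The tangent space to $B\cdot\Omega_u$ is spanned by the directions that are
not free, so $\cS$ is a transversal slice.

The torus $T$ of diagonal matrices with $t_it_{\bar\imath}=1$ acts linearly on $\cS$. Its
characters $e_i$ satisfy $e_{\bar\imath}=-e_i$. We identify a free pair $\alpha=ij$ with
the weight $e_i+e_j$ of the corresponding coordinate axis $L_\alpha$. This weight is a
root of type $D_n$. Note that
\begin{equation}\tag{R0}
ij\ \text{ and }\ \bar\imath\bar\jmath\ \text{ are never both free.}
\end{equation}
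Hence no two weights are proportional, and the axes are the only irreducible $T$-stable
curves in $\cS$. The cocharacter $\rho$ given by $t_i=t^{\bar\imath-i}$ is positive on
all free pairs, so it contracts $\cS$ to the origin. It follows that $\cS\subset\cA$, and
that the action map $B\times\cS\to\cA$ is smooth.

Put $N=N_{u,w}=\cY_w\cap\cS$. It has dimension $c(u)-c(w)$. The orbit closures of
$Sp_{2n}$ are multiplicity-free, hence normal by a theorem of Brion \cite{br}. So $N$ is
normal and connected, hence irreducible. It meets exactly the orbits $v$ with
$u\preceq v\preceq w$, and it meets the orbit $u$ only at the origin. Therefore
\emph{$Y_u$ is a component of the singular locus of $Y_w$ if and only if the origin is
the unique singular point of $N$.}

Let $\Sigma$ be the set of free pairs $\alpha$ with $L_\alpha\subset N$. Equivalently,
$ij\in\Sigma$ if $u_{ij}\preceq w$, where $u_{ij}$ is obtained from $u$ by replacing the
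arcs $i\bar\imath$, $j\bar\jmath$ by $ij$, $\bar\imath\bar\jmath$. The first part of the
next statement extends the theorem of Lakshmibai and Seshadri \cite{ls}.

\begin{prop}
The tangent space to $N$ at the origin is spanned by the axes $L_\alpha$,
$\alpha\in\Sigma$. If $ij$ and $ij'$ are distinct elements of $\Sigma$ and
$j'\ne\bar\jmath$, then the plane spanned by their axes lies in $N$.
\end{prop}

\begin{proof}
Consider the rank condition at $(s,t)$, where we may assume $s\le t$. Put
$$K=\{h\le s,\ \bar h\le t\},\qquad H=\{h\le s,\ \bar h>t\},\qquad
H'=\{h\le t,\ \bar h>s\}.$$
Then $H\subset H'$. The minor with rows $K$ and columns $\bar K$ has weight zero, so it
equals $\pm1$ on $\cS$. Let $M$ be the corresponding Schur complement in the $s\times t$
corner. It has rows $H$ and columns $H'$, and the rank condition becomes
$\rk M\le d$, where $d=r_w(s,t)-r_u(s,t)$. The entry $M_{hh'}$ is a polynomial of weight
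$e_h+e_{h'}$, with linear term $\omega_{hh'}$.

The tangent space is $T$-stable, so it is a sum of axes. Suppose that $L_{ij}$ violates
the condition at $(s,t)$. On this axis $M$ reduces to its linear part, for weight
reasons, so $d\le1$. If $d=0$, some entry of $M$ vanishes on $N$ and has linear term
$\pm\omega_{ij}$. If $d=1$, then $i,j\in H$, and on $N$ the rows $K\cup\{i,j\}$ of the
$s\times t$ corner are dependent. So the Pfaffian on the indices
$K\cup\bar K\cup\{i,j\}\subset[1,t]$ vanishes on $N$. Its linear term is again
$\pm\omega_{ij}$. In both cases $L_{ij}$ is not tangent to $N$.

On the plane of the second assertion, $M$ also reduces to its linear part for weight
reasons. It is supported on row $i$ and column $i$. If it has rank two, then $i$ and one
of $j,j'$ lie in $H$, and rank two is attained on one of the two axes. If it is nonzero,
it is nonzero on one of the axes. So the plane satisfies every rank condition that both
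axes satisfy.
\end{proof}

Let $E$ be a vector space spanned by free pairs. Let $N^E$ be the subset of $N$ where all
coordinates of weight outside $E$ vanish. It is the fixed locus of a subtorus of $T$, so
it is smooth wherever $N$ is.

\begin{lemm}
If $\dim E\le2$, the irreducible components of $N^E$ are smooth. If $\dim E=3$, a
component with an isolated singularity at the origin lies in a coordinate subspace of
dimension four, where its equation is
\begin{align}
\omega_{pq}\,\omega_{p'q'}-\omega_{pq'}\,\omega_{p'q}&=0,\qquad\text{or}\label{sq1}\\
\e_x\,\omega_{px}\,\omega_{q\bar x}+\e_y\,\omega_{py}\,\omega_{q\bar y}&=0.\label{sq2}
\end{align}
In \eqref{sq2}, the indices $p,q,x,y$ lie on four different arcs of $u$.
\end{lemm}

\begin{proof}
Group the indices $i$ according to the class of $e_i$ modulo $E$. The class $D_0$ of zero
is a union of arcs, and the other classes come in pairs $D,\bar D$. We have
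$\dim E=|D_0|/2+\sum(|D|-1)$, where the sum is over these pairs. The fixed locus in $\cA$
is the product of the variety of invertible alternating matrices on $D_0$ with one group
$GL_{|D|}$ for each block $D\times\bar D$. The block diagonal part of $B$ acts on it with
finitely many orbits. Hence each component of $N^E$ is the product of a slice for
matchings of $D_0$ with slices of Schubert varieties in the $\FF_{|D|}$.

All these factors are smooth if $|D_0|\le4$ and $|D|\le3$. So if $\dim E\le3$, a singular
component has a single nontrivial factor, with $|D|=4$ or $|D_0|=6$. The singular
Schubert varieties of $\FF_4$ are $X_{4231}$ and $X_{3412}$, with singular loci
$X_{2143}$ and $X_{1324}$. Their slices are \eqref{sq1} and \eqref{sq2} respectively.

For $|D_0|=6$ there are fifteen orbit closures. Up to the symmetry
$W_\bullet\mapsto W_\bullet^\perp$, all but one are defined by the vanishing of some
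matrix entries, and are smooth. The exception is $351624$, with equations
$\omega_{12}=0$ and $\omega_{13}\omega_{24}=\omega_{14}\omega_{23}$. Its singular locus is
indexed by $564312$, where the slice is \eqref{sq1} with $q'=\bar q$.
\end{proof}

\section{The irreducible components of the singular locus}

To a configuration $\Gamma$ of $u$ we attach a cone $C_\Gamma\subset\cS$. The coordinates
outside $\Gamma$ vanish on it, and the others satisfy the following equations.
\begin{itemize}
\item Type 1: the matrix $(\omega_{pq})_{P\times Q}$ has rank at most one.
\item Type 2: the matrix with rows $(\omega_{px},\omega_{py})$, $p\in P$, and
$(\e_y\omega_{q\bar y},-\e_x\omega_{q\bar x})$, $q\in Q$, has rank at most one.
\item Type 3: $\sum_{z\in X}\e_z\,\omega_{pz}\,\omega_{q\bar z}=0$.
\item Types 4, 5, 6: $\rk\Phi\le2$, $\rk\Xi\le1$ and $\Xi\Phi=0$, where
$\Phi=(\omega_{jj'})_{J\times J}$ and $\Xi=(\omega_{p\bar\jmath})_{P\times J}$. In type 4
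we take $P=\emptyset$.
\end{itemize}
In each case $C_\Gamma$ is the affine cone over $Z_\Gamma$. In type 5, the equations say
that the rows of $\Xi$ and the vector dual to $\Phi$ are proportional. In type 6, they
are the five Pl\"ucker relations.

Let $\Gamma_0\subset\Gamma$ be the graph of the move attached to $\Gamma$. It is
$P\times Q$ for a move ${\rm I}(P,Q)$, and
$(P\times\{x,y\})\cup(Q\times\{\bar x,\bar y\})$ for a move ${\rm II}(P,Q,x,y)$. So it has
type 1 or 2, except that in type 1 one side may be a singleton. In all cases
$C_{\Gamma_0}\subset C_\Gamma$.

\begin{prop}
The general points of $C_\Gamma$ and of $C_{\Gamma_0}$ lie in the orbit $u_\Gamma$. Hence
$c(u)-c(u_\Gamma)\ge\delta(\Gamma)$. If $\Gamma$ is minimal and $w=u_\Gamma$, then
$N_{u,w}=C_\Gamma$, and $Y_u$ is a component of the singular locus of $Y_w$.
\end{prop}

\begin{proof}
The first assertion gives $C_\Gamma\subset N_{u,u_\Gamma}$. The others follow, because
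$N_{u,u_\Gamma}$ is irreducible and $C_\Gamma$ is singular exactly at the origin.

We will use the following sequence of eliminations. Let $p_1<\dots<p_k$ and
$h<\bar p_1<\dots<\bar p_k$. Suppose that $p_i$ is joined exactly to $h$ and $\bar p_i$,
that $\bar p_i$ is joined only to $p_i$, and that all other indices joined to $h$ exceed
$p_k$. We can then eliminate $hp_1,\bar p_1p_2,\dots,\bar p_{k-1}p_k$ in turn, after which
$\bar p_k$ has taken over the remaining entries of $h$. We call this \emph{sliding $h$
along $p_1,\dots,p_k$}.

\smallskip\noindent{\em Types 1 and 2.} If $P$ or $Q$ contains an arc $i<\bar\imath$,
subtracting a multiple of $i$ from $\bar\imath$ kills the free coordinates at
$\bar\imath$ and changes nothing else. So we may assume that $\Gamma=\Gamma_0$.

In type 1, subtract multiples of $q_1$ from $q_2,\dots,q_l$ so that these are no longer
joined to $P$. They become joined to $\bar q_1$. Slide $q_1$ along $P$, which is allowed
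because $p_k<\bar q_1$ and $q_1<\bar p_1$. Then slide $\bar q_1$ along $q_2,\dots,q_l$,
which is allowed because $q_l<\bar p_k$. The arc $\bar p_k\bar q_l$ remains.

In type 2, a general point satisfies $\omega_{py}=\tau\omega_{px}$ and
$\omega_{q\bar y}=\tau'\omega_{q\bar x}$, with $\tau\tau'=-\e_x\e_y$. Subtract $\tau$
times $x$ from $y$, and $\tau'$ times $\bar x$ from $\bar y$. This is allowed because
$\bar x<\bar y$, by monotonicity. The entry $(y,\bar y)$ becomes zero. Now $y$ is joined
only to $\bar x$, and $\bar y$ only to $x$. Slide $x$ along $P$, then $\bar x$ along $Q$;
the required inequalities follow from the freeness of the edges of $\Gamma$. The joined
pairs that remain are $y\bar q_l$, $\bar y\bar p_k$ and $\bar p_k\bar q_l$. Since
$y<\bar p_k$, the last two arcs are $y\bar q_l$ and $\bar y\bar p_k$.

This also proves the assertion on $C_{\Gamma_0}$ in all types.

\smallskip\noindent{\em Type 3.} Split $X$ into its intersections $X_1,\dots,X_r$ with the
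arcs of $u$, in increasing order. We have $r\ge2$. If $z\in X_a$, $z'\in X_b$ and $a<b$,
then $z<z'$ and $\bar z<\bar z'$. If some $X_a$ has two elements, then $p$ and $q$ have a
common neighbour, so $\bar p<\bar q$. Let $s_a$ be the part of the quadratic equation
indexed by $X_1\cup\dots\cup X_a$. Up to sign, it is the Pfaffian on $p,q$ and the first
$a$ arcs. At a general point, $s_a\ne0$ for $a<r$, while $s_r=0$.

Put $x=\min X$ and $y=\max X$. Since $p<q$, we can eliminate $px$. Since $s_1\ne0$, we
can then eliminate $q\bar x$. Suppose that $p,q$ and the first $a$ arcs have been removed,
with $a<r$. The Schur complement is the sum of the entries of $\Omega_u$ on the other arcs
and of $\pm s_a^{-1}\xi\wedge\eta$. Here $\xi$ and $\eta$ are what remains of the original
rows $p$ and $q$, and they are supported on $X\cup\{\bar p\}$ and $\bar X\cup\{\bar q\}$.
For $z\in X_{a+1}$, the entry $(z,\bar z)$ equals $\pm s_{a+1}/s_a$, and no nonzero entry
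precedes it in its row or column. So we can eliminate $z\bar z$ if $a+1<r$.

We are left with $y,\bar y,\bar p,\bar q$, and the entry $(y,\bar y)$ is zero. If
$X_r=\{y\}$, then $y$ is joined only to $\bar q$, $\bar y$ is joined only to $\bar p$, and
$y<\bar p$. Otherwise $\bar y<y<\bar p<\bar q$, and $\bar y$ is joined to $\bar p$. In both
cases the last arcs are $\bar p\bar y$ and $\bar qy$.

\smallskip\noindent{\em Types 4, 5 and 6.} The arcs that do not meet $\Gamma$ form a
direct summand, so we may discard them. The indices are then $P,J,\bar J,\bar P$, in this
order. The cone $C_\Gamma$ is defined in $\cS$ by requiring the north-west corners
\begin{gather*}
P\times(P\cup J),\qquad P\times(P\cup J\cup\bar J),\\
(P\cup J)\times(P\cup J),\qquad (P\cup J)\times(P\cup J\cup\bar J)
\end{gather*}
to have ranks at most $0$, $1$, $2$ and $m$. Being irreducible, it is a slice $N_{u,v}$,
with $c(u)-c(v)=\delta(\Gamma)$. It contains $C_{\Gamma_0}$, so $u_\Gamma\preceq v$.
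Counting crossings and nestings, with $k=|P|$, we find that $(c(u),c(u_\Gamma))$ equals
$$\textstyle\left(\binom m2,\binom{m-2}2\right),\qquad
\left(\binom k2+6k+3,\binom k2+5k\right),\qquad(14,7)$$
in types 4, 5 and 6. The difference is $\delta(\Gamma)$ each time, so $v=u_\Gamma$.
\end{proof}

\section{Maximality}

In this section we assume that the origin is the unique singular point of $N=N_{u,w}$.
Then the components of any $N^E$ meet only at the origin. We say that two distinct
elements $\alpha,\beta$ of $\Sigma$ are \emph{linked}, and write $\alpha\sim\beta$, if
their axes lie in the same component of $N^{\langle\alpha,\beta\rangle}$. Part (c) of the
next lemma is reminiscent of Maurer's conditions on the basis graph of a matroid
\cite{mau}.

\begin{lemm}
{\rm(a)} Two elements of $\Sigma$ with a common index are linked.

{\rm(b)} Each element of $\Sigma$ is linked to exactly $\dim N-1$ others. The graph of
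links is connected and is not complete.

{\rm(c)} Suppose that $\alpha\sim\beta\sim\gamma$, where $\alpha\ne\gamma$ and
$\alpha\not\sim\gamma$. Then $\beta'=\alpha+\gamma-\beta$ lies in $\Sigma$. It is linked
to $\alpha$ and $\gamma$, but not to $\beta$. Up to rotation and reversal, the cycle
$(\alpha,\beta,\gamma,\beta')$ is a \emph{plain square} $(pq,pq',p'q',p'q)$, or a
\emph{twisted square} $(px,py,q\bar x,q\bar y)$ with $p,q,x,y$ on four different arcs.
\end{lemm}

\begin{proof}
(a) Let the pairs be $ij$ and $ij'$. If $j'\ne\bar\jmath$, use Proposition 2. If
$j'=\bar\jmath$, the fixed locus is a union of slices for matchings of four indices. It is
irreducible, because the three orbit closures for $n=2$ are nested.

(b) Let $v$ be a nonzero point of $L_\alpha$. Decompose the normal space to $L_\alpha$ in
$N$ at $v$ under the identity component of $\ker\alpha$. For each plane $E\ni\alpha$, the
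weights coming from $E$ make up the normal space to $L_\alpha$ in $N^E$. The component of
$N^E$ through $v$ is smooth by Lemma 3. Since it is contracted by $\rho$, it is
equivariantly isomorphic to its tangent space at the origin, whose weights are $\alpha$ and
the $\beta\in E$ linked to $\alpha$. So the normal weights at $v$ are the restrictions of
the $\beta\sim\alpha$, and there are $\dim N-1$ of them. As $N$ is singular, Proposition 2
gives $|\Sigma|>\dim N$, so the graph is not complete.

Choose a cocharacter $f$ such that the ratio $f/\rho$ is injective on $\Sigma$. Suppose
that this ratio is larger at $\alpha$ than at every $\beta\sim\alpha$. The cocharacter
$\lambda=f(\alpha)\rho-\rho(\alpha)f$ fixes $L_\alpha$ and has positive normal weights. So
a dense subset of the irreducible variety $N$ has a limit under $\lambda$. This forces
$\lambda\ge0$ on $\Sigma$, so $\alpha$ maximizes $f/\rho$ on all of $\Sigma$. Every
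connected component of the graph therefore contains the same element.

(c) The three axes lie in one component $C$ of $N^E$, where
$E=\langle\alpha,\beta,\gamma\rangle$. If $C$ were smooth, its fixed locus
$C\cap N^{\langle\alpha,\gamma\rangle}$ would be smooth and connected, and we would have
$\alpha\sim\gamma$. So $C$ has an isolated singularity, and Lemma 3 applies. The links
between the four axes of $C$ can be read from its equation, since the other components of
$N^E$ meet $C$ only at the origin.
\end{proof}

\begin{lemm}
The graph with edge set $\Sigma$ is a configuration, and $\dim N=\delta(\Sigma)$. The links
between disjoint pairs are the following: none in types $1$ and $4$; $py\sim q\bar x$ and
$px\sim q\bar y$ in type $2$; $pz\sim q\bar z'$ for $z\ne z'$ in type $3$; and
$p\bar\jmath\sim j'j''$ for distinct $j,j',j''$ in types $5$ and $6$.
\end{lemm}

\begin{proof}
We first draw three rules from Lemma 5.

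\smallskip
(R1) \emph{Let $\beta\sim\gamma$ be disjoint. If $\alpha\ne\gamma$ is linked to $\beta$ but
not to $\gamma$, then one index of $\alpha$ lies in $\beta$, and the other is matched by $u$
with an index of $\gamma$.} Indeed, the square of Lemma 5(c) must be twisted.

\smallskip
(R2) \emph{Any two linked pairs are consecutive in a square. In particular
$ix\not\sim j\bar x$ when $i\ne j$.} Let $\alpha\sim\beta$. It is enough to find a third
pair linked to exactly one of them. Suppose there is none. By Lemma 5(b) there is a path
$\alpha\sim\mu\sim\gamma$ with $\gamma\ne\alpha$ and $\gamma\not\sim\alpha$. Complete it to
a square by $\mu'$. Then $\mu\sim\beta\sim\mu'$, and completing this path gives
$\gamma'=\gamma+\alpha-\beta\in\Sigma$. This pair differs from $\alpha$ and is linked to
$\mu$. It is not linked to $\beta$, hence not to $\alpha$. We can thus replace $\gamma$ by
$\gamma'$ indefinitely, which is absurd.

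\smallskip
(R3) \emph{A pair linked to both $ix$ and $j\bar x$, with $i\ne j$, contains $i$ or $j$.}
Indeed, by (R2) and Lemma 5(c), its difference with the root $e_i+e_j$ is a root.

\smallskip
We also use the following consequence of Lemma 5(b). Let $\Gamma\subset\Sigma$ be nonempty,
and suppose that we have found, at each element of $\Gamma$, as many links inside $\Gamma$
as some element has in all of $\Sigma$. Then $\Gamma=\Sigma$ and there are no other links.
We refer to this as the \emph{degree count}.

\smallskip\noindent{\em First case: no two disjoint pairs are linked.} The graph $\Sigma$ is
then connected and contains two disjoint edges. Every path through four distinct vertices
closes up to a cycle. If the graph is bipartite, a shortest path argument shows that it is
complete bipartite. Otherwise its shortest odd cycle is a triangle. A vertex adjacent to one
vertex of a clique of size at least three is adjacent to all of them, so the graph is
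complete. We obtain types 1 and 4.

\smallskip
From now on there is a twisted square $(px,py,q\bar x,q\bar y)$, by (R2). We call $p$ and
$q$ its \emph{apexes}. Put $X=\{z\ne\bar q,\ pz\in\Sigma\}$. We claim that
\begin{equation}\label{apex}
\bar X=\{z\ne\bar p,\ qz\in\Sigma\},\qquad
pz\sim q\bar z'\ \text{ for distinct }z,z'\in X.
\end{equation}
For $z\in X\setminus\{x\}$, rule (R1) applied to $py\sim q\bar x$ gives $pz\sim q\bar x$.
Completing the path $px\sim pz\sim q\bar x$ gives $q\bar z\in\Sigma$. By symmetry we get the
first assertion, and we get the second when $z$ or $z'$ lies in $\{x,y\}$. In general,
choose $z''\in\{x,y\}$ off the arc of $z'$, and apply (R1) to $pz''\sim q\bar z'$. This
proves \eqref{apex}.

Completing the paths $p\bar q\sim py\sim q\bar x$ and $\bar x\bar y\sim q\bar x\sim py$,
whose ends are not linked by (R2), and using the symmetry, we also get
\begin{equation}\label{tri}
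p\bar q\in\Sigma\iff\bar x\bar y\in\Sigma,\qquad\qquad
q\bar p\in\Sigma\iff xy\in\Sigma.
\end{equation}

\smallskip\noindent{\em Second case: for some twisted square, a pair in \eqref{tri} lies in
$\Sigma$.} We may assume that $p\bar q\in\Sigma$. Put
$J=\{j,\ p\bar\jmath\in\Sigma\}=\{q\}\cup\bar X$. For $j\in J\setminus\{q\}$, choose
$j'\in\{\bar x,\bar y\}$ off the arc of $j$. The path $p\bar q\sim p\bar\jmath'\sim qj$
completes to a twisted square with apexes $p$ and $j$. So \eqref{apex} holds with any
$j\in J$ in place of $q$. Together with (R0), this shows that the neighbours of $j$ in the
graph $\Sigma$ are exactly the other elements of $J$, and that
\begin{equation}\label{star}
p\bar\jmath\in\Sigma,\qquad p\bar\jmath\sim j'j''\qquad
\text{for all distinct }j,j',j''\in J.
\end{equation}

Let $P$ be the set of all indices $p$ that satisfy \eqref{star}. Suppose that a pair is
linked to an edge of $\binom J2$ and disjoint from it. By (R2), these two pairs are $p'y'$
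and $q'\bar x'$ in a twisted square $(p'x',p'y',q'\bar x',q'\bar y')$. Then
$q',\bar x',\bar y'\in J$, so $p'\bar q'\in\Sigma$ by \eqref{tri}. The previous argument
applies to $p'$, and gives the same set $J$, namely the connected component of $q'$. So
$p'\in P$, and the pair belongs to $P\times\bar J$.

Let $a,b,c,d\in J$ be distinct. Then $ab\not\sim cd$, since otherwise the path
$p\bar a\sim cd\sim ab$ would contradict (R1). If there were a fifth element $e\in J$, the
path $ab\sim p\bar e\sim cd$ would contradict (R1). So $|J|\le4$. Suppose that $|J|=4$ and
that $p,p'\in P$ are distinct. By (R1), the path $p\bar a\sim cd\sim p'\bar b$ forces
$p\bar a\sim p'\bar b$. Then the path $ac\sim p'\bar b\sim p\bar a$ contradicts (R1). So
$|P|=1$ if $|J|=4$. The degree count, with degree $|P|+2$ or $6$, shows that $\Sigma$ has
type 5 or 6.

\smallskip\noindent{\em Third case: the pairs in \eqref{tri} lie outside $\Sigma$ for every
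twisted square.} Then $X$ and $\bar X$ are the sets of all neighbours of $p$ and $q$. If
every pair linked to $py$ contains $p$ or $q$, the degree count with \eqref{apex} gives type
3, or type 2 when $|X|=2$. The degree is $2|X|-2$.

Otherwise, let $\mu\sim py$ contain neither $p$ nor $q$. We have $\mu\sim q\bar x$, for
otherwise (R1) would give $\mu=xy$ or $\mu=y\bar q$, which are excluded by our assumption
and by (R0). By (R3), $\mu$ is linked neither to $px$ nor to $q\bar y$. Completing
$\mu\sim py\sim px$, we find that either $\mu=p'y$ with $p'x\in\Sigma$, or $\mu=q'\bar x$
with $q'\bar y\in\Sigma$ and $q'\bar y\sim px$.

We claim that $X=\{x,y\}$. By symmetry we may take $\mu=p'y$. Let $z$ be a third element of
$X$. Then $\mu\sim q\bar z$. This is clear if $\bar z=y$. If $\bar z\ne y$, it follows from
(R1) unless $p'=\bar q$ or $p'=z$. The first possibility contradicts (R0), and the second
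contradicts our assumption for the twisted square $(pz,py,q\bar z,q\bar y)$. Completing
$\mu\sim q\bar z\sim px$ now shows that
$$e_p-e_q+e_x+e_y+e_z+e_{p'}$$
is a root. So $e_z$ and $e_{p'}$ must each cancel one of the first four terms. This is only
possible if $z\in\{\bar x,\bar y\}$ and $p'=\bar p$. But then $pz$ and $\bar p\bar z$ both
lie in $\Sigma$, contrary to (R0). This proves the claim.

Let $P$ consist of $p$ and all the indices $p'$ obtained above, and $Q$ of $q$ and all the
$q'$. The pair $py$ has $|P|+|Q|$ links. By (R1) and (R0), we have $p'y\sim q'\bar x$ and
$p'x\sim q'\bar y$ for all $p'\in P$ and $q'\in Q$. The degree count gives type 2. The sets
$P$ and $Q$ are disjoint, since there are no further links.

\smallskip
In every case the number of links at a pair is $\delta(\Sigma)-1$, so
$\dim N=\delta(\Sigma)$. It remains to check monotonicity. Suppose that $hz,hz'\in\Sigma$,
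with $z<z'$, $\bar z'<\bar z$ and $z'\ne\bar z$. The space $E=\langle hz,hz'\rangle$
corresponds to the block $GL_3$ with rows $h<\bar z'<\bar z$ and columns $z<z'<\bar h$. The
axis of $hz$ meets the open Bruhat cell of this block. So $N^E$ is the whole space spanned by
the axes of $hz$, $hz'$ and $z\bar z'$. Then $hz'\sim z\bar z'$, contrary to (R2).
\end{proof}

\begin{prop}
If $Y_u$ is a component of the singular locus of $Y_w$, then $\Sigma$ is a minimal
configuration and $w=u_\Sigma$. In particular $u\in C(w)$.
\end{prop}

\begin{proof}
Put $\Gamma=\Sigma$ and let $E$ be the span of $\Gamma_0$. In this proof, $P$ and $Q$ denote
the arguments of the move. The roots in $E$ are the pairs that join $D$ to $\bar D$, where
\begin{equation}\label{half}
D=P\cup\bar Q\ \text{ for move I},\qquad
D=P\cup\{\bar x,\bar y\}\cup\bar Q\ \text{ for move II}.
\end{equation}
In each of the six types, an edge of $\Gamma\setminus\Gamma_0$ with both indices in
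$D\cup\bar D$ has both in $D$ or both in $\bar D$. So $\Sigma\cap E=\Gamma_0$.

The weights in $\Gamma_0$ are the vertices of a product of two simplices, and by Lemma 6 the
links between them are its edges. Every component of $N^E$ contains an axis, so $N^E$ is
irreducible. The computation of normal weights in Lemma 5(b) gives
$\dim N^E=\dim C_{\Gamma_0}$.

By Proposition 2, the coordinates in $\Gamma_0$ generate the graded ring $\CC[N^E]$. So any
coordinate whose weight is not a sum of elements of $\Gamma_0$ vanishes on $N^E$. The only
free pairs outside $\Gamma_0$ that are such sums are the pairs $pq=px+q\bar x$ of move II,
and each of them lies in the span of a square.

Let $E'$ be the span of a square of $\Gamma_0$. Since this square is a face of the polytope,
a cocharacter contracts $N^E$ onto $N^{E'}$ without changing the coordinates of weight in
$E'$. By Lemma 3, $N^{E'}$ is the cone \eqref{sq1} or \eqref{sq2}, and in the second case
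$\omega_{pq}$ vanishes on it. So all the equations of $C_{\Gamma_0}$ hold on $N^E$, and
$N^E=C_{\Gamma_0}$.

Proposition 4 now gives $u_\Gamma\preceq w$ and
$C_\Gamma\subset N_{u,u_\Gamma}\subset N_{u,w}$. The two extreme terms have dimension
$\delta(\Gamma)$, by Lemma 6. Hence $w=u_\Gamma$ and $\Gamma$ is minimal.
\end{proof}

Theorem 1 follows from Propositions 4 and 7.

\section{Some consequences}

The first consequence extends Deodhar's theorem on Schubert varieties \cite{de}. McGovern
\cite{mc} proved that $Y_w$ is smooth if it is rationally smooth everywhere.

\begin{theo}
A point of $Y_w$ is smooth if and only if it is rationally smooth. At the general point of a
component of the singular locus, the multiplicity and the Poincar\'e polynomial of the local
intersection cohomology, with $t$ in degree two, are as follows.
$$\begin{array}{l|c|l}
Z_\Gamma&\text{multiplicity}&\text{polynomial}\\ \hline
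\PP^a\times\PP^b&\binom{a+b}a&1+t+\dots+t^{\min(a,b)}\\[2pt]
\text{quadric of dimension }2a&2&1+t^a\\[2pt]
G(2,m)&\frac1{m-1}\binom{2m-4}{m-2}&\sum_{0\le2i\le m-2}t^{2i}
\end{array}$$
\end{theo}

\begin{proof}
At the vertex of the cone over $Z_\Gamma$, the multiplicity is the degree of $Z_\Gamma$, and
the local intersection cohomology is its primitive cohomology. This gives the table. None of
the polynomials equals $1$. So the locus where $Y_w$ is not rationally smooth, which is
closed, contains every component of the singular locus.
\end{proof}

Next we explain how minimality is read on the diagram of $w$, which is the set of points
$(g,w(g))$. Let $w=u_\Gamma$, and let $D$ be as in \eqref{half}. Let $v$ be the permutation
equal to $w$ on $D$ and to $u$ elsewhere, and put $d=r_v-r_u$. Then $r_w-r_v$ is the
transpose of $d$. By Proposition 4, $d$ measures the generic increase of the corner ranks of
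the block $D\times\bar D$ along $C_{\Gamma_0}$. So $d\ge0$, and $d\ge1$ on the rectangle
$[i,\bar\jmath)\times[j,\bar\imath)$ for each $ij\in\Gamma_0$ with $i\in D$.

A matching $u$ has $2c(u)+n$ inversions. In any permutation $v$, the row $g$ takes part in
$g+v(g)-2r_v(g,v(g))$ inversions. Passing from $u$ to $v$ lowers the number of inversions
inside $D$ by $\delta(\Gamma_0)$, and passing from $v$ to $w$ does the same inside $\bar D$.
Hence
\begin{equation}\label{empty}
c(u)-c(w)=\delta(\Gamma_0)+\sum_{g\notin D}\big(d(g,u(g))+d(g,w(g))\big).
\end{equation}
So $\Gamma$ is minimal exactly when it is minimal in the matching formed by the arcs that it
meets, and the other arcs give no point in the region $d>0$. This is the counterpart of the
empty regions in the figures of \cite{m1}.

\begin{prop}
The set $C(w)$ can be listed in time polynomial in $n$.
\end{prop}

\begin{proof}
By Proposition 2, smoothness along an orbit is tested by comparing $|\Sigma|$ with $\dim N$.
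A singular orbit $u$ gives a component if and only if $Y_w$ is smooth along all the orbits
$u_{ij}$, $ij\in\Sigma$. So it suffices to show that each $u\in C(w)$ can be recovered from
$w$ and a bounded number of indices. This is clear in types 3 and 6, where at most five arcs
move.

In types 1, 2 and 5, let $p_1<\dots<p_k$ be the first argument of the move. We claim that
for $1<i<k$, the diagram of $w$ has no point in $(p_i,p_k]\times(\bar p_{i-1},\bar p_i)$.
Such a point would lie in the region $d>0$, in a row outside $D$. In type 5 it would come from
an arc that does not meet $\Gamma$, which is excluded. In types 1 and 2, each arc of $u$
contained in $P$ or $Q$ already contributes at least one to the terms $d(g,u(g))$ of
\eqref{empty}, and there are $\delta(\Gamma)-\delta(\Gamma_0)$ such arcs. So all the terms
$d(g,w(g))$ vanish, which proves the claim.

Therefore $p_1,p_k,\bar p_1,\bar p_k$ determine the whole sequence. We have
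$p_i=w(\bar p_{i-1})$, and for $i<k$ the index $\bar p_i$ is the first one after
$\bar p_{i-1}$ whose image under $w$ lies in $(p_i,p_k]$. The second argument of the move is
recovered in the same way. In type 4 the same reasoning as in type 5 shows that, for
$2\le i\le m-2$, the index $\bar\jmath_i$ is the first one after $\bar\jmath_{i-1}$ whose
image lies in $(j_i,j_m]$. Since $j_{i+2}=w(\bar\jmath_i)$, the indices
$j_1,j_2,j_m,\bar\jmath_1,\bar\jmath_{m-1},\bar\jmath_m$ suffice.
\end{proof}

Finally, Theorem 1 covers the skew-symmetric matrix Schubert varieties of \cite{mp}. These
are the closures of the Borel orbits of alternating $n\times n$ matrices of arbitrary rank.
The map that sends a matrix of $\cA$ to its north-west $n\times n$ corner is smooth and
surjective, with irreducible fibres. The inverse image of such a variety is thus closed,
irreducible and $B$-stable, so it is some $\cY_w$. The components of its singular locus are
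the images of the $\cY_u$, $u\in C(w)$, and its generic singularities are those of Theorem 1.

\end{document}
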